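\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{{\cal N}}

\begin{document}

\title{Plateaus and counting of states in higher-order localization landscape theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Hamiltonian $H=-\Delta+V$ with $V\ge0$ in any dimension, we prove two-sided pointwise bounds on the higher-order landscape functions $u_n=H^{-n}1$ in terms of the local density of states. They have two consequences. First, the plateaus of $u_{n-1}/u_n$ observed by Skipetrov exist for every bounded potential, with or without localization. For most orders $n$, this ratio is close to an explicitly identified eigenenergy on a ball of radius proportional to $n$. If the level is locally isolated, its energy and wave function are reproduced with an error exponentially small in $n$. Second, the sublevel sets of $u_n^{-1/n}$ bound the integrated density of states from both sides, at all energies, with a relative uncertainty of only $O(\ln n/n)$ in energy. This gives the exact leading constant of Lifshitz tails, which the first-order landscape misses. Examples show that the plateau radius, the energy uncertainty and the prefactors of the counting law are of optimal order.
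\end{abstract}

\maketitle

\section{Introduction}

Disorder can confine a wave to a small part of the space available to it \cite{anderson}. Finding where this happens, and at what energies, normally requires solving
\begin{equation}
H\psi=(-\Delta+V)\psi=E\psi,\qquad \psi|_{\partial\Omega}=0
\label{sch}
\end{equation}
on a $d$-dimensional domain $\Omega$. The localization landscape theory of Filoche and Mayboroda \cite{fm} extracts much of this information from the single equation $Hu_1=1$, with $1/u_1$ acting as an effective potential \cite{arnold}. Skipetrov \cite{skip} extended the theory to all orders by setting
\begin{equation}
Hu_n=u_{n-1},\qquad u_n|_{\partial\Omega}=0,\qquad u_0=1,\qquad v_n=u_n/u_{n-1}.
\label{iter}
\end{equation}
The limit $n\to\infty$ is the inverse power method for the ground state. His main finding concerns finite $n$: the potential $1/v_n$ breaks up into plateaus, whose heights are eigenenergies and on which $u_n$ has the shape of a nodeless eigenfunction.

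This finding rests on numerical examples and on keeping, in each region, one term of the eigenfunction expansion of $u_n$. That argument assumes localization, has no error estimate, and does not say which term to keep. The difficulty is that the terms have both signs and that the number of competing terms grows with the volume. Reference \cite{skip} also reports that Weyl's formula with the potential $1/v_n$ predicts the integrated density of states (IDOS) at higher energies less well for large $n$ than for $n=1$.

The rigorous results on $u_n$ known to us are either one-sided or global. Eigenfunctions obey $|\psi|\le E^nu_n\max|\psi|$ \cite{stein}. The maximum and the integral of $u_n$ estimate the lowest eigenvalues \cite{vogt,bmw,dlm}. Repeated inverse iteration \cite{altmann}, powers of an operator applied to unit vectors \cite{lu}, and an $L^2$ landscape \cite{herviou} have also been used to detect localized states.

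For the IDOS, the reference result is the landscape law of David, Filoche and Mayboroda \cite{dfm}. It bounds the IDOS by counting boxes in which $1/u_1$ is small, with a subtracted term in the lower bound that can be dropped under further assumptions. Bachmann, Froese and Schraven \cite{bfs} replaced boxes by volumes under Harnack-type conditions, and also treated shifted landscapes. In these two-sided laws the energy is multiplied by fixed constants. In a Lifshitz tail they therefore determine only the order of magnitude of the \emph{logarithm} of the IDOS. Comtet and Texier \cite{comtet} showed that this discrepancy is real.

In the present paper we compare $u_n$ with a positive spectral quantity, which removes the problem of signs. In Sec.~\ref{results} we state this comparison, a quantitative theorem on plateaus, and a landscape law whose energy constants tend to one as $n$ grows. Section~\ref{examples} shows in which respects the results are optimal and applies them to random media. The proofs are in the appendices.

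\section{Higher-order landscapes and the density of states}
\label{results}

Throughout, $\Omega\subset\mathbb R^d$ is any bounded open set and $V\ge0$ is any bounded potential. Hard obstacles can be included in $\partial\Omega$. The letters $c$ and $C$ denote positive constants that \emph{depend only on $d$} and may change from line to line. We write $B(x,r)$ for a ball, $|\cdot|$ for volume, and $\lambda_d$ for the lowest Dirichlet eigenvalue of $-\Delta$ in the unit ball.

Let $E_1\le E_2\le\dots$ be the eigenvalues of Eq.~(\ref{sch}) and $\psi_m$ its real orthonormal eigenfunctions. The local and total IDOS are
\begin{equation}
\nu(x,E)=\sum_{E_m\le E}\psi_m(x)^2,\qquad \N(E)=\int_\Omega\nu(x,E)\,dx .
\end{equation}

\subsection{Pointwise comparison}

Define
\begin{equation}
M_n(x)=\sup_{E>0}\frac{\sqrt{\nu(x,E)}}{E^{\,n+d/4}} .
\label{M}
\end{equation}
Since $\nu\le CE^{d/2}$ (Appendix~\ref{appA}), this is finite, and for $n\ge1$ the supremum is attained at an eigenvalue of $H$. We call it the \emph{selected energy} $E_*(n,x)$. In case of a tie, any maximizer may be taken.

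\begin{theorem}\label{t1}
For all $x\in\Omega$ and $n\ge1$,
\begin{equation}
c\,M_n(x)\le u_n(x)\le C\,n^{1+d/2}\sqrt{M_{n-1}(x)M_{n+1}(x)} .
\label{point}
\end{equation}
\end{theorem}

The lower bound is a version of the known eigenfunction bound \cite{stein}. The upper bound is its converse: the landscape can be large at $x$ only if low-energy states have weight at $x$. The loss is a power of $n$, whereas $u_n$ varies exponentially with $n$.

\subsection{Plateaus}

\begin{theorem}\label{t2}
Let $r\ge0$ and $K>0$ be such that $B(x,r+2/K)\subset\Omega$ and $V\le K^2$ in this ball. Let $N\ge2$ be an integer, $0<\epsilon\le1$, $A\ge0$, and $T=\ln[4v_{2N}(x)/v_N(x)]$. With at most
\begin{equation}
C\,T\,\epsilon^{-2}\,(Kr+\ln N+A)
\label{except}
\end{equation}
exceptions, every order $n\in[N,2N]$ has the following properties. Here $E_*=E_*(n,x)$, and $y$ is any point with $|y-x|\le r$.

(i) The landscape potential is flat and equals the selected energy:
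\begin{equation}
e^{-\epsilon}E_*\le 1/v_n(y)\le e^{\epsilon}E_* .
\end{equation}

(ii) Let $H'$ be $H$ with Dirichlet conditions on $\Omega'=\Omega\cap B(x,r+C_0n/\sqrt{E_*})$, where $C_0$ depends only on $d$. There is a linear combination $\Psi$ of eigenfunctions of $H'$ with energies in $(e^{-\epsilon}E_*,e^{\epsilon}E_*)$ such that
\begin{equation}
|u_n(y)-\Psi(y)|\le e^{-A}u_n(y).
\end{equation}

(iii) If $H'$ has only one eigenvalue $E'$ in this interval, then $\Psi$ is an eigenfunction with no node in $|y-x|\le r$, and
\begin{equation}
|1/v_n(y)-E'|\le e^{-A}E' .
\end{equation}
\end{theorem}

The number $T$ is read off the landscape at $x$, and it is bounded uniformly in $N$:
\begin{equation}
\ln2\le T\le\ln(CK^2\max u_1).
\label{T}
\end{equation}
Thus, for fixed $\epsilon$, both $Kr$ and $A$ can be taken to be a small multiple of $\epsilon^2N/T$ while only a small fraction of the orders is exceptional. Plateaus then have a radius linear in $n$, and the errors in (ii) and (iii) are exponentially small in $n$. Averaging over $x$ shows that, for most large $n$, most points of the bulk lie on a plateau. For $r=0$ the hypothesis on $K$ can always be met and $K$ drops out of Eq.~(\ref{except}).

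Theorem~\ref{t2} assumes neither disorder nor localization, and part (i) needs no spectral gap. A plateau is therefore not by itself evidence of localization. Part (i) is informative even when the spectrum is dense, because Eq.~(\ref{M}) says \emph{which} eigenvalue appears. The selected energy cannot increase with $n$, which describes the takeover by lower plateaus seen in Ref.~\cite{skip}.

\subsection{Counting of states}

A plateau can be much larger than the well that produces it, so its volume is a poor guide to the number of states. For counting we use the geometric mean of the first $n$ landscape potentials,
\begin{equation}
W_n(x)=u_n(x)^{-1/n}=\prod_{j=1}^n v_j(x)^{-1/n}.
\end{equation}

\begin{theorem}\label{t3}
There is $C_1$, depending only on $d$, such that with $\theta_n=(C_1n^{(d+3)/2})^{1/n}$,
\begin{equation}
\frac{c}{n^d}\,E^{d/2}\,\bigl|\{W_n\le E/\theta_n\}\bigr|
\;\le\;\N(E)\;\le\;
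C\,E^{d/2}\,\bigl|\{W_n\le\theta_nE\}\bigr|
\label{law}
\end{equation}
for all $n\ge1$ and $E>0$.
\end{theorem}

For $n=1$ this has the form of the laws of Refs.~\cite{dfm,bfs}. The improvement is that $\theta_n=1+O(\ln n/n)$ for large $n$, uniformly in the potential, the domain and the energy.

The proof also gives a rate for the convergence to the ground-state energy found in Ref.~\cite{skip}. For $n\ge2$,
\begin{equation}
\bigl(1-C\sqrt{\ln n/n}\bigr)E_1\le\inf_x 1/v_n(x)\le E_1 .
\label{ground}
\end{equation}
Unlike the usual estimate for the inverse power method, this involves neither the gap $E_2-E_1$ nor the overlap of $u_0$ with $\psi_1$.

\section{Examples of applications}
\label{examples}

\subsection{Single potential well}

This example shows that the prefactor $n^{-d}$ and the linear size of plateaus cannot be improved. Let $V=1-w$, where $w$ is the indicator function of $B(0,a)$ and $a=2\sqrt{\lambda_d}$. Let $\Omega$ be a concentric ball, taken as large as needed for the orders considered. The well alone has Dirichlet ground energy $1/4$, so $W_n(0)\le1/4$ by Eq.~(\ref{centre}).

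By Eq.~(\ref{harnack}) with $K=1$, we have $W_n(y)\le1/2$ for $|y|\le cn$ and large $n$. Hence $|\{W_n\le1/2\}|\ge cn^d$. On the other hand, $\N(3/4)$ is bounded by the finite number of bound states with $E\le3/4$ in the whole space. The factor $n^{-d}$ in Eq.~(\ref{law}) is thus necessary. The prefactor of the upper bound cannot tend to zero with $n$, by Weyl's law for $E\to\infty$.

Next, as $\Omega$ grows, $u_n$ increases to its whole-space value $1+\sum_{j=1}^nH^{-j}w$. In the whole space $H\ge c$, so $e^{-tH}w\le Ce^{-ct}$. Also $e^{-tH}w(y)\le2d\,e^{-(|y|-a)^2/4dt}$ for $|y|>a$. The geometric mean of these bounds gives $e^{-tH}w(y)\le Ce^{-ct-c|y|}$, and therefore
\begin{equation}
1\le u_n(y)\le1+C^ne^{-c|y|}.
\end{equation}
So $1/v_n(y)$ is arbitrarily close to $1$ at $|y|=CN$ for all $n\in[N,2N]$ when $N$ is large. At the origin, $1/v_n(0)\le e/4$ by Eq.~(\ref{mono}). For $r=CN$ and $\epsilon=1/10$, property (i) thus fails at every order, although $T$ is bounded.

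\subsection{Well with a long tail}

We now show that the order $\ln n/n$ of $\theta_n-1$ is necessary in the lower bound of Eq.~(\ref{law}). For large $n$, put $R=n^{1/(d+3)}$, $\Omega=(-R,R)^d$, and
\begin{equation}
\psi=\phi+R^{-d/2}\phi_R,\qquad
\phi=\Bigl[1-\frac{|x|^2}{(d+4)^2}\Bigr]_+^3,\qquad
\phi_R=\prod_{i=1}^d\cos\frac{\pi x_i}{2R}.
\end{equation}
Direct differentiation gives $-\Delta\phi\le\phi$ and $-\Delta\phi_R\le\phi_R$. Hence $V=1+\Delta\psi/\psi$ is bounded and nonnegative, and $\psi$ is its ground state, with $E_1=1$.

The gap is the infimum over nonconstant $h$ of $\int\psi^2|\nabla h|^2/\min_b\int\psi^2(h-b)^2$. Since $R^{-d/2}\le\psi/\phi_R\le C$, comparison with the empty box, as in Ref.~\cite{ks}, gives $E_2-1\ge cR^{-d-2}$. The ground state contributes $\psi(0)\int\psi/\int\psi^2\ge cR^{d/2}$ to $u_n(0)$. By the Cauchy--Schwarz inequality and Eq.~(\ref{nu}), all other states together contribute at most $CR^{d/2}E_2^{d/4-n}\le CR^{d/2}e^{-cR}$. Thus $u_n(0)\ge cR^{d/2}$, and
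\begin{equation}
W_n(0)\le(1-c\ln n/n)\,E_1 .
\end{equation}
Since $W_n$ is continuous and $\N(E)=0$ below $E_1$, a lower bound of the form (\ref{law}) with any positive prefactor requires $\theta_n\ge1+c\ln n/n$.

\subsection{Random potentials and Lifshitz tails}

Consider a random potential, bounded on bounded sets, and possibly random hard obstacles, with a translation-invariant joint distribution. Let $\Omega$ be a cube of side $\ell$ with the obstacles removed, and put $W_n=\infty$ on the obstacles. Let $\bar\N(E)=\lim_{\ell\to\infty}\ell^{-d}\langle\N(E)\rangle$ be the average IDOS per unit volume.

As the cube grows, $W_n$ decreases to a stationary random field. At a point far from the boundary, the finite-volume $W_n$ lies between this field and its value for a large fixed cube centred at that point. Averaging Eq.~(\ref{law}) therefore gives, for the limiting field,
\begin{equation}
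cn^{-d}E^{d/2}\Pr[W_n(0)<E/\theta_n]\le\bar\N(E)\le CE^{d/2}\Pr[W_n(0)\le\theta_nE].
\label{random}
\end{equation}

Suppose that $\ln\bar\N(E)\sim-aE^{-\alpha}|\ln E|^\beta$ as $E\to0$, with $a,\alpha>0$. Take $n=\lceil|\ln E|\rceil$. Then $\theta_n\to1$, the prefactors in Eq.~(\ref{random}) are negligible on the logarithmic scale, and
\begin{equation}
\lim_{E\to0}\frac{\ln\Pr[W_n(0)\le E]}{\ln\bar\N(E)}=1 .
\end{equation}
The one-point distribution of the landscape thus reproduces the tail, including the constant $a$.

For example, for Poisson obstacles of density $\rho$, either hard balls or bounded bumps of compact support, it is known \cite{dv,sznitman} that $\ln\bar\N(E)\sim-\rho\,\omega_d(\lambda_d/E)^{d/2}$, where $\omega_d=|B(0,1)|$. In one dimension the exponent is $-\pi\rho/\sqrt E$. For impenetrable point barriers, the first-order landscape gives $\sqrt8$ in place of $\pi$ \cite{comtet}. Reference~\cite{skip} repaired this for that solvable model by using $n=\infty$. Equation~(\ref{random}) repairs it in every dimension, for every tail of the above form, at a logarithmic order $n$.

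\section{Conclusions}

We have proved that the plateaus of the higher-order landscape are a property of all bounded nonnegative potentials. Their heights are selected by Eq.~(\ref{M}), and their radius grows linearly with the order. The same iteration yields a two-sided law for the IDOS whose energy resolution improves with $n$ at the optimal rate.

The results have three limits. They are proved for the continuum equation (\ref{sch}), not for its lattice versions. The constants have not been optimized, so the bounds need not be numerically tight at the orders $n\sim10$--$100$ used in Ref.~\cite{skip}. Finally, part (iii) of Theorem~\ref{t2} is conditional on a locally isolated level, and we have not estimated how often this occurs in a given random ensemble.

\appendix

\section{Landscape functions and Brownian motion}
\label{appA}

Let $X_t$ be a Brownian path with generator $\Delta$ started at $x$. Let $\tau$ be its lifetime when it is killed at rate $V(X_t)$ and on leaving $\Omega$. We use the standard Feynman--Kac representation \cite{sznitman}. The kernel $p_t(x,y)$ of $e^{-tH}$ satisfies $0\le p_t\le(4\pi t)^{-d/2}$, increases with $\Omega$ and decreases with $V$. With $S(t,x)=\int p_t(x,y)dy=\Pr(\tau>t)$,
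\begin{equation}
u_n(x)=\frac1{(n-1)!}\int_0^\infty t^{n-1}S(t,x)\,dt=\frac{\langle\tau^n\rangle}{n!}.
\label{moment}
\end{equation}
The functions $u_n$ are positive and continuously differentiable inside $\Omega$. We write $S_B$ for the survival probability in $\Omega\cap B$, and omit the starting point when it is $x$.

From $\nu(x,E)\le e\,p_{1/E}(x,x)$ and a sum over dyadic energy intervals,
\begin{equation}
\nu(x,E)\le CE^{d/2},\qquad
\sum_{E_m\ge E}\psi_m(x)^2E_m^{-2q}\le CE^{d/2-2q}\quad(q\ge d).
\label{nu}
\end{equation}
The inequality $\langle\tau^n\rangle^2\le\langle\tau^{n-1}\rangle\langle\tau^{n+1}\rangle$ shows that $nv_n$ is nondecreasing. In particular $nv_n\ge(n!\,u_n)^{1/n}$, so
\begin{equation}
nv_n\le(n+1)v_{n+1},\qquad 1/v_n\le eW_n .
\label{mono}
\end{equation}

The next lemma shows that the paths responsible for $u_n(x)$ stay near $x$, however small their survival probability is.

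\begin{lemma}\label{l1}
For every integer $p\ge1$ and $t>0$, the ball $B=B(x,C\sqrt{pt})$ satisfies
\begin{equation}
S(t)\le S_B(t)+2d\sum_{l\ge1}(8d+2)^{-pl}\,S(2^{-l}t).
\label{confine}
\end{equation}
\end{lemma}

\begin{proof}
During a time $s$, a free path moves a distance at least $\rho$ from its initial point with probability at most $2d\,e^{-\rho^2/4ds}$. Apply this on the intervals $[2^{-l}t,2^{1-l}t]$ with $\rho_l^2=4d\,pl\,2^{-l}t\ln(8d+2)$. Then $\sum_l\rho_l=C\sqrt{pt}$, which we take as the radius of $B$.

A path that survives until $t$ and leaves $B$ must move by at least $\rho_l$ on some interval $l$. It must also be alive at the start of that interval. By independence of increments, this has probability at most $S(2^{-l}t)\,2d\,(8d+2)^{-pl}$. Summing over $l$ gives the claim.
\end{proof}

We will use Lemma~\ref{l1} together with
\begin{equation}
2d\sum_{l\ge1}(8d+2)^{-pl}\,2^{pl}\le\min\bigl(\tfrac12,\,C5^{-p}\bigr).
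\label{half}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1}]
By the semigroup property,
\begin{equation}
e^{-2tE-1}\nu(x,E)\le p_{2t+1/E}(x,x)\le(E/4\pi)^{d/2}S(t)^2 .
\end{equation}
Taking the square root and inserting it in Eq.~(\ref{moment}) gives $u_n\ge c\sqrt{\nu(x,E)}\,E^{-n-d/4}$ for every $E$. This is the lower bound.

For the upper bound, insert Eq.~(\ref{confine}) with $p=n$ in Eq.~(\ref{moment}). By Eq.~(\ref{half}), the sum over $l$ contributes at most $u_n/2$. By the Cauchy--Schwarz inequality, $S_B(t)\le|B|^{1/2}p_{2t}(x,x)^{1/2}$. Writing $e^{-tE_m}=t\int_{E_m}^\infty e^{-tE}dE$ and using Minkowski's inequality, we have
\begin{equation}
p_{2t}(x,x)^{1/2}=\Bigl[\sum_m\psi_m(x)^2e^{-2tE_m}\Bigr]^{1/2}
\le t\int_0^\infty e^{-tE}\sqrt{\nu(x,E)}\,dE .
\end{equation}
Since $|B|^{1/2}=C(nt)^{d/4}$, integration over $t$ yields
\begin{equation}
u_n\le Cn^{d/4}\,\frac{\Gamma(n+1+d/4)}{\Gamma(n)}
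\int_0^\infty\frac{\sqrt{\nu(x,E)}}{E^{n+d/4}}\,\frac{dE}{E}.
\end{equation}
The ratio of gamma functions is at most $Cn^{1+d/4}$. The integral is at most $\int_0^\infty\min(M_{n-1}/E,\,M_{n+1}E)\,dE/E=2\sqrt{M_{n-1}M_{n+1}}$.
\end{proof}

\section{Landscape potentials for large $n$}
\label{appB}

We first obtain a Harnack inequality that is uniform in $n$. Suppose that $B(y,a)\subset\Omega$ and $V\le V_0$ in this ball. The free ground state of the ball is largest at its centre, so $S(t,y)\ge e^{-(V_0+\lambda_d/a^2)t}$, and
\begin{equation}
W_n(y)\le V_0+\lambda_d/a^2 .
\label{centre}
\end{equation}
Under the hypothesis of Theorem~\ref{t2}, Eqs.~(\ref{mono}) and (\ref{centre}) give $1/v_n\le CK^2$ on $B(x,r+1/K)$. There $u_n$ is a positive solution of $\Delta u_n=(V-1/v_n)u_n$, with $|V-1/v_n|\le CK^2$. For such an equation, $\sup u_n\le C\inf u_n$ on any ball of radius $1/4K$ whose fourfold dilate lies in the region (Ref.~\cite{gt}, Theorem 8.20). A chain of such balls gives
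\begin{equation}
|\ln u_n(y)-\ln u_n(x)|\le D:=C(1+Kr)\qquad(|y-x|\le r,\ n\ge0).
\label{harnack}
\end{equation}
Moreover, $u_n=H^{-(n-1)}u_1\le u_{n-1}\max u_1$, so $v_n\le\max u_1$. With $1/v_N\le CK^2$ and Eq.~(\ref{mono}), this proves Eq.~(\ref{T}).

\begin{proof}[Proof of Theorem~\ref{t2}]
Put
\begin{equation}
L=Kr+\ln N+A,\qquad k=\lceil C_2L/\epsilon\rceil,\qquad\delta=\epsilon/32,
\end{equation}
where $C_2$ is a sufficiently large constant depending on $d$. Note that $L\ge\ln2$ and $D\le CL$. If $k>\epsilon N/16$, the number (\ref{except}) exceeds $N+1$ for a suitable $C$, and there is nothing to prove. We therefore assume $k\le\epsilon N/16$.

\emph{Step 1: most orders are steady.} Call $n\in[N+k,2N-k]$ steady if $|\ln[v_j(x)/v_n(x)]|\le\delta$ for all $|j-n|\le k$. Because $jv_j$ is nondecreasing,
\begin{equation}
\sum_{j=N}^{2N-1}|\ln v_{j+1}(x)-\ln v_j(x)|\le T .
\end{equation}
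Each term belongs to at most $2k$ windows $[n-k,n+k]$. So at most $2k+2kT/\delta$ orders in $[N,2N]$ fail to be steady, which is bounded by (\ref{except}). From now on $n$ is steady and $v=v_n(x)$. Then
\begin{equation}
\Bigl|\ln\frac{u_j(x)}{v^{j-n}u_n(x)}\Bigr|\le|j-n|\,\delta\qquad(|j-n|\le k).
\label{steady}
\end{equation}

\emph{Step 2: height of the plateau.} The sequence $g_j=\ln\{M_j(x)/[v^{j-n}u_n(x)]\}$ is convex, being a supremum of affine functions of $j$. Theorem~\ref{t1} and Eq.~(\ref{steady}) give
\begin{equation}
g_j\le C+|j-n|\,\delta\quad(|j-n|\le k),\qquad g_{n-1}+g_{n+1}\ge-C\ln n .
\end{equation}
Hence each of $g_{n\pm1}$ is at least $-C\ln n-\delta$. The definition of $E_*$ implies $M_{n\pm1}\ge M_nE_*^{\mp1}$. By convexity,
\begin{equation}
\mp\ln(E_*v)\le g_{n\pm1}-g_n\le\frac{g_{n\pm k}-g_{n\pm1}}{k-1}
\le3\delta+\frac{C\ln n}{k}.
\end{equation}
For large $C_2$ we conclude that
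\begin{equation}
|\ln(E_*v)|\le\epsilon/4 .
\label{height}
\end{equation}

\emph{Step 3: flatness.} Apply the monotonicity of $jv_j(y)$ to the $k$ orders on either side of $n$:
\begin{equation}
\Bigl(1-\frac kn\Bigr)\Bigl[\frac{u_n(y)}{u_{n-k}(y)}\Bigr]^{1/k}
\le v_n(y)\le
\Bigl(1+\frac kn\Bigr)\Bigl[\frac{u_{n+k}(y)}{u_n(y)}\Bigr]^{1/k}.
\label{sandwich}
\end{equation}
With Eqs.~(\ref{harnack}) and (\ref{steady}), this gives $|\ln[v_n(y)/v]|\le\delta+2D/k+2k/n\le\epsilon/4$. Together with Eq.~(\ref{height}), this proves (i).

\emph{Step 4: restriction to $\Omega'$.} Equations~(\ref{harnack}) and (\ref{steady}) also give
\begin{equation}
u_i(y)\le U_i:=e^{2D+k\delta}\,v^{i-n}u_n(y)\qquad(|i-n|\le k).
\label{U}
\end{equation}
Let $u_i'\le u_i$ be the landscapes of $H'$. Take $j\in\{n-1,n\}$ and split the integral (\ref{moment}) for $u_j(y)-u_j'(y)$ at $t_0=20nv$. Times $t>t_0$ contribute at most
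\begin{equation}
t_0^{-k}\,\frac{(j+k-1)!}{(j-1)!}\,u_{j+k}(y)\le(2nv/t_0)^kU_j=10^{-k}U_j .
\end{equation}
For $t\le t_0$, apply Lemma~\ref{l1} at $y$ with $p=n$. Its ball has radius at most $Cn\sqrt v$. By Eq.~(\ref{height}), it lies in $B(x,r+C_0n/\sqrt{E_*})$ for a suitable $C_0$. By Eq.~(\ref{half}), these times contribute at most $C5^{-n}U_j$. Thus
\begin{equation}
0\le u_j(y)-u_j'(y)\le Ce^{-k}U_j .
\label{local}
\end{equation}

\emph{Step 5: removal of other energies.} Let $P_+$ and $P_-$ be the spectral projectors of $H'$ on energies $\ge e^\epsilon E_*$ and $\le e^{-\epsilon}E_*$, and let $P=1-P_+-P_-$. Put $q=k-1$, which is at least $d$ for large $C_2$, and $f_\pm=(H')^{\mp q}P_\pm1$. Then
\begin{equation}
u_j'-(H')^{-j}P1=(H')^{-(j-q)}f_++(H')^{-(j+q)}f_- .
\label{split}
\end{equation}
Since $E_*\le CK^2$, we have $|\Omega'|E_*^{d/2}\le C(Kr+N)^d\le Ce^{dL}$. The Cauchy--Schwarz inequality and Eq.~(\ref{nu}) for $H'$ then give
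\begin{equation}
\sup|f_\pm|\le Ce^{dL/2}\,(e^{\pm\epsilon}E_*)^{\mp q}.
\end{equation}
Inverse powers of $H'$ have nonnegative kernels. The right side of Eq.~(\ref{split}) at $y$ is therefore bounded in absolute value by
\begin{equation}
U_{j-q}\sup|f_+|+U_{j+q}\sup|f_-|\le Ce^{dL/2-3\epsilon q/4}\,U_j ,
\end{equation}
where we used Eq.~(\ref{height}). Combining this with Eqs.~(\ref{U}) and (\ref{local}), we obtain, for large $C_2$,
\begin{equation}
\bigl|u_j(y)-[(H')^{-j}P1](y)\bigr|\le Ce^{CL-k\epsilon/2}\,v^{j-n}u_n(y)
\le\tfrac15e^{-A}v^{j-n}u_n(y).
\label{final}
\end{equation}
For $j=n$ this is (ii), with $\Psi=(H')^{-n}P1$, and it shows that $\Psi(y)>0$.

If $P$ contains only the eigenvalue $E'$, then $(H')^{-(n-1)}P1=E'\Psi$. The two cases of Eq.~(\ref{final}) give $|1/v_n(y)-E'|\le\frac15e^{-A}(1/v+E')$. Since $1/v\le e^{5/4}E'<4E'$, this proves (iii).
\end{proof}

\section{Counting of states}
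\label{appC}

\begin{lemma}\label{l2}
For every $x\in\Omega$ and $n\ge1$ there is a ball $B=B(x,R)$ such that the ground energy $\mu$ of $H$ with Dirichlet conditions on $\Omega\cap B$ satisfies
\begin{equation}
u_n(x)\le Cn^{(d+1)/2}\mu^{-n},\qquad R^2\mu\le Cn^2 .
\label{ball}
\end{equation}
\end{lemma}

\begin{proof}
Put $p=n+1$, and let $t^pS(t)$ attain its maximum $Q$ at $t_*$. Then $S(2^{-l}t_*)\le2^{pl}S(t_*)$. Lemma~\ref{l1} and Eq.~(\ref{half}) give $S(t_*)\le2S_B(t_*)$, with $R=C\sqrt{pt_*}$.

Let $\sigma=t_*/p$. For $s\ge\sigma$ and any $y$, the Cauchy--Schwarz inequality gives
\begin{equation}
S_B(s,y)\le p_{2\sigma}(y,y)^{1/2}\,e^{-(s-\sigma)\mu}\,|B|^{1/2}
\le Cp^{d/2}e^{-(s-\sigma)\mu}.
\label{decay}
\end{equation}
Taking $s=3t_*/4$ and using the semigroup property, we find
\begin{equation}
S(t_*)\le2S(t_*/4)\sup_yS_B(3t_*/4,y)\le C\,4^pp^{d/2}e^{-t_*\mu/4}\,S(t_*).
\end{equation}
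Hence $t_*\mu\le Cp$, which is the second claim.

Taking instead $s=t_*$ in Eq.~(\ref{decay}) gives
\begin{equation}
Q\le Cp^{d/2}\max_{t>0}t^pe^{-(1-1/p)t\mu}\le Cp^{d/2}\,(p/e\mu)^p .
\end{equation}
Finally, $S(t)\le\min(1,Qt^{-p})$ and Eq.~(\ref{moment}) give $u_n\le(n+1)Q^{n/p}/n!$. The first claim follows from $p^n\le en^n$ and $n!\ge\sqrt{2\pi n}\,(n/e)^n$.
\end{proof}

Since $\mu\ge E_1$, Lemma~\ref{l2} contains the bound $\max u_n\le Cn^{(d+1)/2}E_1^{-n}$. This global bound also follows, with a better power of $n$, from Ref.~\cite{vogt}. What we need in addition is the location and size of the ball.

The next estimate is known. We include its proof by Laptev's method \cite{laptev}.

\begin{lemma}\label{l3}
For any domain and potential as in Sec.~\ref{results}, $\N(E)\ge c\,(E/E_1)^{d/2}$ for $E\ge E_1$.
\end{lemma}

\begin{proof}
For $E\le4E_1$ use $\N(E)\ge1$. Otherwise, the normalized function $f_\xi=\psi_1e^{i\xi\cdot x}$ has mean energy $E_1+|\xi|^2\le E/2$ when $|\xi|^2\le E/4$. So at least half of its weight is on energies $\le E$. Integrating over $\xi$ and using Plancherel's identity and Eq.~(\ref{nu}), we get
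\[
cE^{d/2}\le\sum_{E_m\le E}\int|\langle\psi_m,f_\xi\rangle|^2d\xi
=(2\pi)^d\sum_{E_m\le E}\int\psi_m^2\psi_1^2\,dx\le CE_1^{d/2}\N(E).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Choose $C_1\ge e$ larger than the constant in Lemma~\ref{l2}.

\emph{Lower bound.} If $W_n(x)\le E/\theta_n$, the ball of Lemma~\ref{l2} has $\mu\le E$. By Lemma~\ref{l3} and $R^2\mu\le Cn^2$, the Dirichlet problem on $\Omega\cap B$ has at least
\begin{equation}
c\,(E/\mu)^{d/2}\ge c\,n^{-d}E^{d/2}|B|
\end{equation}
eigenvalues not exceeding $E$. These balls cover $\{W_n\le E/\theta_n\}$ and have bounded radii. Vitali's covering lemma selects disjoint ones whose total volume is at least $5^{-d}$ times that of this set. By the min--max principle, $\N(E)$ is at least the sum of their eigenvalue counts.

\emph{Upper bound.} The positive function $u_j$ solves $(H-1/v_j)u_j=0$. The ground-state representation, used for $j=1$ in Ref.~\cite{arnold}, gives
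\begin{equation}
\langle f,Hf\rangle-\int\frac{f^2}{v_j}=\int u_j^2\,|\nabla(f/u_j)|^2\ge0
\label{form}
\end{equation}
for smooth compactly supported $f$. The inequality extends to the form domain by Fatou's lemma. Averaging over $j\le n$ and comparing the arithmetic and geometric means, we obtain $H\ge W_n$ as quadratic forms.

Let $\lambda=(1+1/n)E$ and let $\chi$ be the indicator function of $\{W_n\le\lambda\}$. Then $\tilde H=H+\lambda\chi\ge\lambda$. For $E_m\le E$, the equation $(\tilde H-E_m)\psi_m=\lambda\chi\psi_m$ gives
\begin{equation}
\psi_m=\lambda\sum_{j\ge1}E_m^{j-1}\tilde H^{-j}(\chi\psi_m).
\end{equation}
Take the Euclidean norm over these $m$ at each point. Since $\tilde H^{-j}$ has a nonnegative kernel, Minkowski's inequality gives, for $\nu=\nu(\cdot,E)$,
\begin{equation}
\sqrt\nu\le\lambda\sum_{j\ge1}E^{j-1}\tilde H^{-j}(\chi\sqrt\nu).
\end{equation}
Lemma~\ref{l2} applied to $\tilde H$ gives $\tilde H^{-j}1\le Cj^{(d+1)/2}\lambda^{-j}$. Integrating over $\Omega$, and using the symmetry of the kernel and Eq.~(\ref{nu}), we find
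\begin{equation}
\int_\Omega\sqrt\nu\le C\sum_{j\ge1}\frac{j^{(d+1)/2}}{(1+1/n)^{j-1}}\int_\Omega\chi\sqrt\nu
\le Cn^{(d+3)/2}E^{d/4}\,|\{W_n\le\lambda\}| .
\label{L1}
\end{equation}

Now split $\N(E)=\int\nu$ into two parts. By Eq.~(\ref{nu}), the set $\{W_n\le\theta_nE\}$ contributes at most $CE^{d/2}$ times its volume. On its complement, Theorem~\ref{t1} gives $\sqrt\nu\le CE^{n+d/4}u_n\le CE^{d/4}\theta_n^{-n}$. By Eq.~(\ref{L1}), the complement contributes at most $CE^{d/2}|\{W_n\le\lambda\}|$. Since $\theta_n\ge e^{1/n}\ge1+1/n$, the upper bound follows.
\end{proof}

It remains to prove Eq.~(\ref{ground}). Its upper bound follows from $H\ge1/v_n$, which is Eq.~(\ref{form}). For the lower bound, Lemma~\ref{l2} gives $u_{n+k}=H^{-n}u_k\le(\theta_k/E_1)^ku_n$. The right inequality in Eq.~(\ref{sandwich}) holds at every point and for every $k\ge1$, so $v_n\le(1+k/n)\theta_k/E_1$. Taking $k=\lceil\sqrt{n\ln n}\rceil$ gives the result.

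\end{document}
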